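\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Secant spaces and the rank of every binary tensor]{Secant Spaces of $\PP^1\times\cdots\times\PP^1$ ($n$-times) and the Rank of EVERY Binary Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catalisano, Geramita and Gimigliano proved that, for $n\geq5$, the tangent spaces at $s$ general decomposable tensors of format $2\times\cdots\times2$ ($n$ times) span a space of the expected dimension. We show that this dimension is still attained by $s$ decomposable tensors whose sum has rank at most $100n^2$. Hence every real or complex tensor of this format has rank at most $\lceil 2^n/(n+1)\rceil+100n^2$. For each fixed $t$, the maximal rank in format $(t+1)\times\cdots\times(t+1)$ is $(t+1)^n/(nt+1)+O(n^2)$.
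\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The rank of a tensor is the least number of decomposable tensors that add up to it. The dimensions of the secant varieties of a Segre variety determine the rank of a generic tensor. They say much less about an arbitrary tensor, because a secant variety is defined as a closure, and the points added by the closure can have larger rank.

Let $V_n\subset\PP^{2^n-1}$ be the Segre embedding of $n$ copies of $\PP^1$. The main theorem of \cite{CGG11} is the formula
$$\dim\sigma_s(V_n)=\min\{s(n+1),2^n\}-1\qquad(n\geq3,\ (n,s)\neq(4,3)).$$
It was extended to the Segre--Veronese embeddings of $(\PP^1)^n$ in \cite{LP}; for other Segre products see \cite{AOP}, \cite{BC}. It implies that a generic binary tensor of order $n$ has rank
$$g_n=\left\lceil\frac{2^n}{n+1}\right\rceil .$$

The results on the {\it maximal} rank which are closest to this paper are the following.

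\begin{itemize}
\item[$a)$] Over $\CC$ the maximal rank of a binary tensor is $3$ for $n=3$ and $4$ for $n=4$ (see \cite{Br}).
\item[$b)$] Blekherman and Teitler \cite{BT} showed that the maximal rank, real or complex, is at most twice the generic rank. With \cite{CGG11} this gives the bound $2g_n$.
\item[$c)$] Buczy\'nski and Micha\l ek \cite{BM} recently showed, by means of regular decompositions of zero, that the maximal rank in format $m\times m\times m$ is $m^2/3+O(m^{3/2})$.
\end{itemize}

The interval between $g_n$ and $2g_n$ has length exponential in $n$. We reduce it to one of quadratic length, by proving the theorem of \cite{CGG11} for very special sets of points. Our main result is Theorem \ref{main}:

\medskip\noindent
{\it Let $n\geq5$ and $s\leq g_n$. There are $s$ nonzero real decomposable tensors whose affine tangent spaces to $V_n$ span a space of dimension $\min\{s(n+1),2^n\}$, and whose sum has rank at most $100n^2$.}

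\medskip\noindent
Without the last condition this is, by Terracini's Lemma, the theorem of \cite{CGG11}. For $n\geq20$ our proof does not use that theorem. The last condition is what lets us pass from a generic tensor to an arbitrary one (Corollary \ref{maxrank}):

\medskip\noindent
{\it Over $\RR$ or $\CC$, every tensor of format $2\times\cdots\times2$ ($n$ times) is a sum of at most $g_n+100n^2$ decomposable tensors.}

\medskip\noindent
Theorem \ref{generalt} gives the corresponding estimate for $n$ copies of $\PP^t$. We have not been able to decide whether the maximal rank is exactly $g_n$ for large $n$, and we do not claim that the error term is optimal.

The proof has three components. The first is a supply of configurations, called {\it arrays}, which have exponentially many points but a sum of small rank. Although an array is very special, each slice of the tensor space sees only a few of its points, and those few are sufficiently general.

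The second is an induction which slices one factor at a time, as in \cite{AOP}. Such an induction normally suffers a rounding error in every slice, and there are exponentially many slices. We bring in new arrays at each depth, and the simple points which they contribute remove the error. This use of the lightest pieces to balance the heavy ones is borrowed from the strategies for Ulam's searching game (see \cite{Sp}).

The third component deals with the first two factors, where such simple points are not available. There we use a weighted degeneration in the spirit of \cite{Dr}. It takes the place of the differential Horace argument of \cite{CGG11}. The numerical verifications are collected in the Appendix.

\section{Preliminaries, Notation}\label{prelims}

Fix $t\geq1$ and put
$$a=t+1,\qquad d=nt+1,\qquad A=\{0,\dots,t\}.$$
Let $E=\CC^a$, with basis $e_\alpha$, $\alpha\in A$. For a word $w\in A^j$ let $e_w=e_{w_1}\otimes\cdots\otimes e_{w_j}$. Two words of the same length are {\it adjacent} if they differ in exactly one letter. We write $E_{>j}$ for the tensor product of the factors $j+1,\dots,n$ of $E^{\otimes n}$.

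For a nonzero decomposable tensor $y=y_1\otimes\cdots\otimes y_k$, the affine tangent space to the Segre variety is
$$T(y)=\sum_{i=1}^k y_1\otimes\cdots\otimes y_{i-1}\otimes E\otimes y_{i+1}\otimes\cdots\otimes y_k .$$
It has dimension $kt+1$. Terracini's Lemma says that the cone over the $s$-th secant variety has the dimension of the sum of $s$ general spaces $T(y)$. In these terms, the base of our induction is the following result.

\begin{thm}[{\cite[Theorem 5.2]{AOP}}]\label{aop}
Let $c\geq3$, and suppose that $p$ is at most the largest multiple of $a$ not exceeding $a^c/(ct+1)$. Then the sum of $p$ general tangent spaces in $E^{\otimes c}$ is direct.
\end{thm}

All our subspaces are spanned by vectors which depend polynomially on parameters in an affine space. Their dimension is therefore maximal on a dense Zariski open set, and any specialization gives a lower bound for this maximum. A dense open set contains real points. So we may argue over $\CC$ and choose real parameters at the end.

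The next lemma is a form of the principle of regular decompositions of zero used in \cite{BM}.

\begin{lem}\label{regular}
Let $K=\RR$ or $\CC$, and let $x_1,\dots,x_s\in(K^a)^{\otimes n}$ be nonzero decomposable tensors. Suppose that $\sum T(x_i)$ has codimension $e$, and that $x=\sum x_i$ has rank at most $R$ over $K$. Then every tensor in $(K^a)^{\otimes n}$ has rank at most $s+e+R$ over $K$.
\end{lem}

\begin{proof}
Choose basis tensors $y_1,\dots,y_e$ spanning a complement of $\sum T(x_i)$. View $\sum x'_i+\sum\lambda_ly_l$ as a function of the factors of $s$ decomposable tensors $x'_i$ and of the scalars $\lambda_l$. Its differential is surjective at $x'_i=x_i$, $\lambda_l=0$, so its image contains a Euclidean neighbourhood of $x$. Given any tensor $v$, it follows that $x+\tau v$ has rank at most $s+e$ for some $\tau\neq0$. Now write $v=\tau^{-1}((x+\tau v)-x)$.
\end{proof}

\section{Lemmata on arrays and clusters}\label{lemmata}

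We denote by $\circ$ the coordinatewise product in $E$.

\begin{defn}
Let $1\leq j<n$ and $W\subset\{j+1,\dots,n\}$. Choose vectors of $E$ with no zero coordinate: a vector $z_l$ for each $l>j$ outside $W$, and a vector $\theta_{i,\alpha,l}$ for each $1\leq i\leq j$, $\alpha\in A$, $l\in W$. For $w\in A^j$ let $y_w\in E_{>j}$ be the decomposable tensor whose $l$-th factor is
$$y_{w,l}=\begin{cases}\theta_{1,w_1,l}\circ\cdots\circ\theta_{j,w_j,l}&\text{if }l\in W,\\ z_l&\text{if }l\notin W.\end{cases}$$
The $a^j$ tensors $e_w\otimes y_w$ form an {\it array of level $j$ with window $W$}.
\end{defn}

\begin{defn}
Let $\epsilon\in\{0,1\}$, $W\subset\{j+1,\dots,n\}$ and $b\geq0$. A {\it cluster of type $(\epsilon,W,b)$} in $E_{>j}$ is a subspace
$$\epsilon\,T(y_0)+\langle y_1,\dots,y_b\rangle ,$$
where $y_0,\dots,y_b$ are nonzero decomposable tensors which have the same factors outside $W$. The parameters of the cluster are the factors of these tensors. We call $y_1,\dots,y_b$ its {\it simple points}. Its {\it weight} is $b+\epsilon((n-j)t+1)$.
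\end{defn}

Part (i) of the next lemma is the familiar fact that, in a restricted Boltzmann machine, each layer has a product distribution once the other is fixed (see \cite{CMS}).

\begin{lem}[Array Lemma]\label{array}
Consider an array of level $j$ with window $W$.

{\rm(i)} The sum of its points has rank at most $a^{|W|}$, over any field which contains the coordinates of its parameters.

{\rm(ii)} The sum of the tangent spaces at its points is $\bigoplus_{u\in A^j}e_u\otimes C_u$, where
$$C_u=T(y_u)+\langle y_w:\ w\text{ adjacent to }u\rangle$$
is a cluster of type $(1,W,jt)$ and of weight $d$.

{\rm(iii)} For each fixed $u$, the map from the parameters of the array to those of $C_u$ is dominant.
\end{lem}

\begin{proof}
(i) Write $\theta[\gamma]$ for the $\gamma$-th coordinate of $\theta$, and expand the factors in $W$ in the standard basis. Up to the order of the factors,
$$\sum_{w\in A^j}e_w\otimes y_w=\sum_{p\in A^W}\ \bigotimes_{i=1}^j\Big(\sum_{\alpha\in A}\prod_{l\in W}\theta_{i,\alpha,l}[p_l]\;e_\alpha\Big)\otimes e_p\otimes\bigotimes_{l>j,\ l\notin W}z_l .$$

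(ii) We have $T(e_w\otimes y_w)=e_w\otimes T(y_w)+\langle e_u\otimes y_w:\ u\text{ adjacent to }w\rangle$, and each word is adjacent to $jt$ others. Sum over $w$.

(iii) For $l\in W$, prescribe $y_{u,l}$ and the $y_{w,l}$ with $w$ adjacent to $u$, all without zero coordinates. Put $\theta_{1,u_1,l}=y_{u,l}$, and $\theta_{i,u_i,l}=(1,\dots,1)$ for $i>1$. If $w$ differs from $u$ only in the $i$-th letter, put $\theta_{i,w_i,l}=\theta_{i,u_i,l}\circ y_{w,l}/y_{u,l}$, with coordinatewise division. These parameters produce the prescribed vectors.
\end{proof}

We now choose the windows. For the rest of this section $c$ is an integer with
\begin{equation}\label{condc}
c\geq3,\qquad n\geq2c+1,\qquad a^{c-1}\geq d .
\end{equation}
Put $h=n-c$ and $B=\{h+1,\dots,n\}$. For $1\leq j\leq h$ let $k_j$ be the least $k\geq0$ with $a^k\geq(j+k)t+1$. By (\ref{condc}), $k_j\leq c-1$. Define
$$W_j=\begin{cases}\{j+1,\dots,j+1+k_j\}&\text{if }j\leq h-c,\\ \{j+1\}\cup B&\text{if }h-c<j<h,\\ B&\text{if }j=h.\end{cases}$$
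Each $W_j$ either contains $B$ or is disjoint from it. Moreover, for $j<h$ we have $j+1\in W_j$, and $W'=W_j\setminus\{j+1\}$ satisfies
\begin{equation}\label{room}
jt+|W'|t+1\leq a^{|W'|}.
\end{equation}

A type $(\epsilon,W,b)$ in $E_{>j}$, with $j\leq h$, is {\it admissible} if its weight is at most $d$, if $W$ contains $B$ or is disjoint from it, and if
$$b+\epsilon(|W|t+1)\leq a^{|W|}.$$

Let $j<h$. A {\it splitting} of $(\epsilon,W,b)$ consists of a letter $\beta\in A$ and of integers $b_\alpha\geq0$ with $\sum_{\alpha\in A}b_\alpha=b$; when $j+1\notin W$ we require $b_\beta=b$. Put $W'=W\setminus\{j+1\}$. The {\it pieces} of the splitting are the following types in $E_{>j+1}$:
$$(\epsilon,W',b_\beta)\ \text{ at }\beta,\qquad\qquad(0,W',b_\alpha+\epsilon)\ \text{ at each }\alpha\neq\beta .$$
Their weights add up to the weight of $(\epsilon,W,b)$. A permutation of $A$ turns a splitting into another splitting.

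\begin{lem}[Splitting Lemma]\label{split}
Let $1\leq j<h$.

{\rm(i)} Given a splitting of its type, a general cluster in $E_{>j}$ specializes to $\bigoplus_\alpha e_\alpha\otimes C_\alpha$. Each $C_\alpha$, taken by itself, is a general cluster whose type is the piece at $\alpha$.

{\rm(ii)} Every admissible type has a splitting with admissible pieces.

{\rm(iii)} Every splitting of $(1,W_j,jt)$ has admissible pieces.
\end{lem}

\begin{proof}
(i) Set the factor in position $j+1$ equal to $e_\beta$ in $y_0$, and equal to $e_\alpha$ in $b_\alpha$ of the simple points. Leave all the other parameters general. The claim follows from
$$T(e_\beta\otimes y')=e_\beta\otimes T(y')+\sum_{\alpha\neq\beta}\langle e_\alpha\otimes y'\rangle .$$

(ii) The first two conditions of admissibility pass to the pieces of any splitting. So does the third if $j+1\notin W$. If $j+1\in W$, the third condition asks that
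$$b_\beta\leq a^{|W'|}-\epsilon(|W'|t+1),\qquad b_\alpha\leq a^{|W'|}-\epsilon\quad(\alpha\neq\beta).$$
These bounds are nonnegative and their sum is $a^{|W|}-\epsilon(|W|t+1)\geq b$. Hence they can all be met.

(iii) This follows from (\ref{room}).
\end{proof}

\begin{lem}[Balancing Lemma]\label{balance}
Consider finitely many vectors in $\{0,\dots,d\}^a$ and an integer $m\geq td$. One can permute the coordinates of each vector, add the vectors, and then distribute $m$ further units among the coordinates, so that any two coordinates of the result differ by at most $1$.
\end{lem}

\begin{proof}
Add the vectors one at a time, ordering the new vector $v$ oppositely to the current sum $L$. Then $(L_\alpha-L_\beta)(v_\alpha-v_\beta)\leq0$ for all $\alpha,\beta$. So, by induction, two coordinates of the sum never differ by more than $d$. At most $(a-1)d=td$ units then make all the coordinates equal. Distribute the remaining units evenly.
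\end{proof}

Let $j_0\in\{1,2\}$, and choose integers $q_j$ with
\begin{equation}\label{condq}
jq_j\geq d\qquad(j_0\leq j\leq h).
\end{equation}
For each such $j$ take $q_j$ arrays of level $j$ with window $W_j$, all with independent parameters. By Lemma \ref{array}, the sum of the tangent spaces at the points of all the arrays of level at least $j$ has the form $\bigoplus_{u\in A^j}e_u\otimes Z_u$, with $Z_u\subset E_{>j}$. More precisely,
\begin{equation}\label{recursion}
Z_u=\Big(\bigoplus_{\alpha\in A}e_\alpha\otimes Z_{u\alpha}\Big)+\big(q_j\text{ clusters of type }(1,W_j,jt)\big),
\end{equation}
where the first summand is absent if $j=h$. Thus the expected dimension $\zeta_j$ of $Z_u$ is given by
$$\zeta_j=a\zeta_{j+1}+q_jd,\qquad\zeta_{h+1}=0.$$

\begin{lem}[Independence Lemma]\label{indep}
Assume {\rm(\ref{condc})} and {\rm(\ref{condq})}. Let $j_0\leq j\leq h$ and $u\in A^j$. Let $C_1,\dots,C_r$ be clusters of admissible types in $E_{>j}$, of total weight $\mu$, and suppose that $\zeta_j+\mu\leq a^{n-j}$. If the arrays and the clusters are general, then
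$$\dim(Z_u+C_1+\cdots+C_r)=\zeta_j+\mu .$$
\end{lem}

\begin{proof}
The dimension is at most $\zeta_j+\mu$, so it suffices to attain this value after a specialization. Since $u$ is fixed, Lemma \ref{array}(iii) lets us regard the $q_j$ clusters in (\ref{recursion}) as general clusters, independent of all the other data. We call them {\it new}. By (\ref{condq}) they have $q_jjt\geq td$ simple points in all. We use descending induction on $j$.

Let $j=h$. The set $W$ of each cluster is now $B$ or $\emptyset$. In the first case the points of the cluster are independent general points. In the second case $b+\epsilon\leq1$. So our space is spanned by $p$ general tangent spaces and $m$ general decomposable tensors in $E^{\otimes c}$, where
$$p(ct+1)+m=\zeta_h+\mu\leq a^c .$$
As $n\geq2c+1$, we have $m\geq td\geq2t(ct+1)\geq a(ct+1)$. Hence $p\leq a^c/(ct+1)-a$, and the sum of the tangent spaces is direct by Theorem \ref{aop}. A general decomposable tensor lies outside any given proper subspace, so each of the $m$ points raises the dimension by one.

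Let $j<h$. For each $C_i$ take a splitting as in Lemma \ref{split}(ii), and record the vector of the weights of its pieces. For each new cluster record the vector
$$((n-j-1)t+1,1,\dots,1),$$
which accounts for its tangent space. Apply Lemma \ref{balance} to these vectors, with the simple points of the new clusters as the further units. Those points can be distributed arbitrarily, because $j+1\in W_j$.

We obtain splittings of all the clusters, and their pieces are admissible by Lemma \ref{split}(ii) and (iii). Let $\mu_\alpha$ be the total weight of the pieces at $\alpha$. The $\mu_\alpha$ differ by at most $1$, and
$$\sum_\alpha\mu_\alpha=\mu+q_jd\leq a\,(a^{n-j-1}-\zeta_{j+1}).$$
Therefore $\zeta_{j+1}+\mu_\alpha\leq a^{n-j-1}$ for every $\alpha$.

Specialize the clusters as in Lemma \ref{split}(i). By (\ref{recursion}) our space becomes $\bigoplus_\alpha e_\alpha\otimes S_\alpha$, where $S_\alpha$ is the sum of $Z_{u\alpha}$ and of the pieces at $\alpha$. For a fixed $\alpha$ these pieces come from different clusters, so they are general and independent. By induction, $\dim S_\alpha=\zeta_{j+1}+\mu_\alpha$ on a dense open set of the remaining parameters. These $a$ open sets meet, and on their intersection the total dimension is $a\zeta_{j+1}+q_jd+\mu=\zeta_j+\mu$.
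\end{proof}

\section{The main theorem}\label{mainresult}

\begin{thm}\label{main}
Let $n\geq5$ and $1\leq s\leq\lceil2^n/(n+1)\rceil$. There are nonzero decomposable tensors $x_1,\dots,x_s\in(\RR^2)^{\otimes n}$ such that
$$\dim\big(T(x_1)+\cdots+T(x_s)\big)=\min\{s(n+1),2^n\}$$
and $x_1+\cdots+x_s$ has real rank at most $100n^2$.
\end{thm}

\begin{proof}
For $n\leq19$ we have $s\leq100n^2$, and general points will do by \cite{CGG11}. Let $n\geq20$, and suppose first that $s$ is the floor or the ceiling of $2^n/(n+1)$.

We use Section \ref{lemmata} with $t=1$ and $j_0=2$. Lemma \ref{numbers} of the Appendix gives integers $c,q_2,\dots,q_h$ satisfying (\ref{condc}) and (\ref{condq}), and an integer $q\geq12n$, such that
$$s=q+\sum_{j=2}^hq_j2^j,\qquad\qquad q+\sum_{j=2}^hq_j2^{|W_j|}\leq100n^2 .$$
Our $s$ tensors are the points of the corresponding general arrays, together with $q$ general decomposable tensors, which we call {\it free}. By Lemma \ref{array}(i) their sum has rank at most $100n^2$. It remains to compute the span of the tangent spaces.

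The arrays contribute $Z=\bigoplus_ue_u\otimes Z_u$, where $u$ runs over the four {\it blocks} $00$, $01$, $10$, $11$. Put
$$D=2^{n-2}-\zeta_2,\qquad\lambda=(n+1)q/4 .$$
Since $4\zeta_2=(n+1)(s-q)$, we have
\begin{equation}\label{excess}
4(\lambda-D)=(n+1)s-2^n .
\end{equation}
We shall degenerate the tangent spaces at the free points so that the four blocks receive almost equal weights.

\smallskip
{\it The degeneration.} For $\tau\neq0$ let $\Phi_\tau$ be the linear automorphism which multiplies the blocks $01$, $10$ by $\tau$ and fixes the blocks $00$, $11$. It preserves $Z$. So the dimension of $Z+\sum T(x)$, where $x$ runs over the free points, does not increase if we specialize these points and replace each $T(x)$ by $\lim_{\tau\to0}\Phi_\tau T(x)$.

Let $y\in E_{>2}$ be a general decomposable tensor. If $x=e_u\otimes y$, then $T(x)$ is preserved by $\Phi_\tau$. It contributes $T(y)$ to the block $u$, and the simple point $y$ to the two adjacent blocks. We say that $x$ is {\it rooted} at $u$.

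If instead $x=(e_0+e_1)\otimes e_0\otimes y$, then
$$\Phi_\tau T(x)=(e_{00}+\tau e_{10})\otimes T(y)+\langle e_{10},\ \tau e_{01}+e_{11}\rangle\otimes y ,$$
whose limit is $e_{00}\otimes T(y)+\langle e_{10},e_{11}\rangle\otimes y$. This is the contribution of a point rooted at $00$, except that one simple point has moved from $01$ to $11$. Exchanging the first two factors commutes with $\Phi_\tau$, and so does exchanging $e_0$ with $e_1$ in both of them. Hence:

\smallskip
\noindent$(*)$ {\it each point rooted at $00$ can move one simple point from either of the blocks $01$, $10$ to $11$, and each point rooted at $11$ can move one from either of them to $00$.}

\smallskip
{\it The balancing.} Root $r_u$ of the free points at $u$, with independent general tensors $y$. Take $r_{01}=r_{10}=\lceil q/4\rceil+1$, and divide the others as evenly as possible between $00$ and $11$. Then, for some $1\leq\eta\leq7/4$ and $|\gamma|\leq1/2$,
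$$r_{01}=r_{10}=\frac q4+\eta,\qquad r_{00}=\frac q4-\eta+\gamma,\qquad r_{11}=\frac q4-\eta-\gamma .$$
Let $\bar u$ be the block opposite to $u$. Before any move, the block $u$ receives the weight $L_u=(n-1)r_u+(q-r_u-r_{\bar u})$. Thus
$$L_{01}=L_{10}=\lambda+(n-3)\eta,\qquad L_{00},\,L_{11}=\lambda-(n-3)\eta\pm(n-1)\gamma .$$
In particular $L_{01},L_{10}\geq\lambda$, while $L_{00}$ and $L_{11}$ lie between $\lambda+1-9n/4$ and $\lambda$.

Choose $M_u\in\{\lfloor\lambda\rfloor,\lceil\lambda\rceil\}$ with $\sum M_u=4\lambda=\sum L_u$. Then $M_u\leq L_u$ for $u=01,10$, and $0\leq M_u-L_u\leq9n/4$ for $u=00,11$. On the other hand
$$r_{00},\,r_{11}\geq3n-9/4\geq9n/4 .$$
So by $(*)$ we can arrange that each block $u$ receives exactly the weight $M_u$.

\smallskip
{\it The count.} Each $y$ occurs at most once in a given block. Hence the block $u$ now contains $Z_u$, together with $r_u$ general tangent spaces and $M_u-(n-1)r_u$ general simple points. These are clusters of the admissible types $(1,\emptyset,0)$ and $(0,\emptyset,1)$. The conditions given by Lemma \ref{indep} for the four blocks are open and dense, so they can be met simultaneously.

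If $(n+1)s\leq2^n$, then $M_u\leq D$ by (\ref{excess}). By Lemma \ref{indep} the span in the block $u$ has dimension $\zeta_2+M_u$. The total is $(n+1)s$.

If $(n+1)s>2^n$, then $D\leq M_u\leq D+n$ by (\ref{excess}). The number of simple points in each block is at least
$$\lambda-1-(n-1)\left(\frac q4+2\right)=\frac q2-2n+1>n .$$
Discard $M_u-D$ of them and apply Lemma \ref{indep}. Every block is filled, and the total is $2^n$.

\smallskip
Finally, let $s<\lfloor2^n/(n+1)\rfloor$. The configuration just built for $\lfloor2^n/(n+1)\rfloor$ has at least three free points and at least one array of each size $4,8,\dots,2^h$. List the free points and the arrays by increasing size. Each size is at most one more than the sum of the preceding ones. Hence some of the free points and some of the arrays have exactly $s$ points together. The sum of their tangent spaces is still direct, and the same bound on the rank holds.
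\end{proof}

\begin{cor}\label{maxrank}
Let $K=\RR$ or $\CC$. The maximal rank $r$ of a tensor in $(K^2)^{\otimes n}$ satisfies
$$\left\lceil\frac{2^n}{n+1}\right\rceil\leq r\leq\left\lceil\frac{2^n}{n+1}\right\rceil+100n^2 .$$
\end{cor}

\begin{proof}
The lower bound is a count of parameters. The upper bound is trivial for $n\leq4$. For $n\geq5$ apply Lemma \ref{regular}, with $e=0$, to the tensors given by Theorem \ref{main} for $s=\lceil2^n/(n+1)\rceil$.
\end{proof}

\begin{thm}\label{generalt}
Let $t\geq1$, and let $K=\RR$ or $\CC$. There is a constant $C_t$ such that, for every $n$, the maximal rank $r$ of a tensor in $(K^{t+1})^{\otimes n}$ satisfies
$$\frac{(t+1)^n}{nt+1}\leq r\leq\frac{(t+1)^n}{nt+1}+C_tn^2 .$$
\end{thm}

\begin{proof}
Again only the upper bound needs a proof, and we may assume that $n$ is large. Let $s$ be the largest multiple of $a$ with $sd\leq a^n$. Use Section \ref{lemmata} with $j_0=1$ and with the integers $c,q_1,\dots,q_h$ of Lemma \ref{numberst}. The arrays have $s$ points in all, and their sum has rank $O(n^2)$ by Lemma \ref{array}(i).

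We have $\zeta_1=sd/a\leq a^{n-1}$. Lemma \ref{indep}, with $j=1$ and no clusters $C_i$, shows that the tangent spaces span a space of dimension $sd$. Its codimension is less than $ad=O(n)$. Now apply Lemma \ref{regular}.
\end{proof}

\begin{rem}
For $n=2^k-1$ the error term in Corollary \ref{maxrank} can be lowered to $n+1$. Let $H\subset\mathbb F_2^n$ be the Hamming code. As observed in \cite{CGG02}, the $2^n/(n+1)$ spaces $T(e_u)$, $u\in H$, span the whole space. Moreover
$$\sum_{u\in H}e_u=\frac1{n+1}\sum_{v\in H^\perp}\ \bigotimes_{i=1}^n\big(e_0+(-1)^{v_i}e_1\big),$$
and $H^\perp$ has $n+1$ elements. So Lemma \ref{regular} applies with $R=n+1$.
\end{rem}

\section{Appendix}\label{appendix}

In this section $m_j=\lceil d/j\rceil$, so that (\ref{condq}) reads $q_j\geq m_j$.

\begin{lem}\label{numbers}
Let $t=1$ and $n\geq20$, and let $s$ be the floor or the ceiling of $2^n/(n+1)$. There are an integer $c$ satisfying {\rm(\ref{condc})}, and integers $q\geq12n$ and $q_j\geq m_j$ $(2\leq j\leq h)$, such that
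$$s=q+\sum_{j=2}^hq_j2^j,\qquad\qquad q+\sum_{j=2}^hq_j2^{|W_j|}\leq100n^2 .$$
\end{lem}

\begin{proof}
Define $c$ by $7(n+1)\leq2^c<14(n+1)$. Then $c\geq8$ and $2^{c-1}\geq n+1$. For $n\geq20$ we have
$$2^{2c+1}<392(n+1)^2\leq2^n,\qquad\qquad2^h>\frac{2^n}{14(n+1)}\geq12n .$$
The first of these gives $n\geq2c+1$, so (\ref{condc}) holds. Also $7\cdot2^h\leq s\leq14\cdot2^h$.

For $2\leq j\leq h$ we have $j(h+2-j)\geq2h\geq n+1$. Hence $m_j\leq h+2-j$, and
$$\sum_{j=2}^hm_j2^j\leq2^h\sum_{i\geq0}(i+2)2^{-i}=6\cdot2^h .$$
So $s-12n-\sum m_j2^j\geq0$. Expanding this number in base $2$ gives $s=q+\sum q_j2^j$ with
$$12n\leq q\leq12n+3,\qquad m_j\leq q_j\leq m_j+1\quad(j<h),\qquad m_h\leq q_h\leq14 .$$
We bound $\sum q_j2^{|W_j|}$ in three ranges.

(1) Let $2\leq j\leq h-c$, so that $j\leq n-16$. The least $k$ with $2^k\geq2j+2$ satisfies $2^k\leq4j$. It also satisfies $2^k\geq j+k+1$, because $2^{k-1}\geq k$. Thus $2^{|W_j|}=2^{k_j+1}\leq8j$. Since $q_j\leq(n+1)/j+2$, this range contributes at most
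$$\sum_{j=1}^{n-16}8(n+1+2j)\leq16n(n-16).$$

(2) Let $h-c<j<h$. Here $2^{|W_j|}=2^{c+1}<28(n+1)$, and the sum of the $q_j$ is at most
$$\sum_{i=1}^{c-1}(i+3)=\frac{(c-1)(c+6)}2\leq\frac{5n}2 .$$
The last inequality follows from $n\geq20$ if $c=8$, and from $n+1>2^c/14$ if $c\geq9$. This range contributes at most $70n(n+1)$.

(3) The level $j=h$ contributes at most $14\cdot2^c<196(n+1)$.

Adding $q\leq12n+3$, we get at most $86n^2+22n+199\leq100n^2$.
\end{proof}

\begin{lem}\label{numberst}
Fix $t$, let $n$ be large, and let $s$ be the largest multiple of $a$ with $sd\leq a^n$. There are an integer $c$ satisfying {\rm(\ref{condc})} and integers $q_j\geq m_j$ $(1\leq j\leq h)$ such that
$$s=\sum_{j=1}^hq_ja^j,\qquad\qquad\sum_{j=1}^hq_ja^{|W_j|}=O(n^2).$$
The implied constant depends only on $t$.
\end{lem}

\begin{proof}
Define $c$ by $8ad\leq a^c<8a^2d$. Then $c=O(\log n)$, so for large $n$ we have $n\geq4c$, and (\ref{condc}) holds. Also $8a^{h+1}\leq s<8a^{h+2}$.

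Since $j(h+1-j)\geq h\geq n/2$ and $d\leq an$, we have $m_j\leq2a(h+1-j)$. Therefore
$$\sum_{j=1}^hm_ja^j\leq2a^{h+1}\sum_{i\geq0}(i+1)2^{-i}=8a^{h+1}\leq s .$$
Expanding $s-\sum m_ja^j$ in base $a$ gives $s=\sum q_ja^j$, with $m_j\leq q_j\leq m_j+t$ for $j<h$ and $m_h\leq q_h<8a^2$. Thus $q_j=O(n/j)$ for all $j$.

For $j\leq h-c$, the minimality of $k_j$ gives $a^{k_j-1}\leq(j+k_j-1)t$, whence $a^{|W_j|}=O(j)$. For $j>h-c\geq n/2$ we have $a^{|W_j|}\leq a^{c+1}=O(n)=O(j)$. So each of the $h$ levels contributes $O(n)$.
\end{proof}

\end{document}
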